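\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\title{Largest Chern numbers of finite-range tight-binding models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
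\maketitle

\begin{abstract}
Large Chern numbers can be produced in a planar lattice insulator by adding orbitals or by lengthening the hoppings. How large they can be for a given number of orbitals and a given range has been determined for one family of two-band models, up to thirteenth-neighbor hopping.

We treat arbitrary ranges and any number of bands. First, we prove that an $N$-band insulator whose hopping vectors lie in a symmetric convex set of area $A$, measured in unit cells, has Chern number at most $\frac14(N-1)(2N-1)A$. The growth in $N^2$ is optimal. Second, we construct two-band models showing that the resulting constant $\frac34$ is sharp. The maxima are exactly $\lfloor 3R^2/2\rfloor$ and $\lfloor 9R^2/4\rfloor$ for hoppings of at most $R$ steps on the square and triangular lattices. For Euclidean range $R$ on the square lattice, the maximum is $\frac{3\pi}4R^2$ minus a term of order $R^{2/3}$, and we compute it exactly for the first thirteen shells.
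\end{abstract}

\section{Introduction}

The Chern number of a two-dimensional band insulator gives its Hall conductance \cite{TKNN,Haldane} and the net number of channels along its edge \cite{Hatsugai,EG}. Lattice models with large Chern numbers have been obtained by enlarging the unit cell \cite{TB,YGSD} and by including distant hoppings \cite{SPFKS,SP}. Udagawa and Bergholtz \cite{UB} observed that two bands and range $R$ suffice for a Chern number of order $R^2$, and that stacking such models gives order $NR^2$ with $N$ bands. It is natural to ask what the true limits are. Estimates that involve the size of the gap, such as those of \cite{PSS}, do not answer this question, since the gap may be arbitrarily small.

The closest earlier work is that of Arriagada Cort\'es and Juri\v{c}i\'c \cite{ACJ}. For an isotropic family of two-band models on the square lattice, they find the maximal Chern number for each of the first thirteen neighbor shells. Their upper bounds come from a signature argument carried out shell by shell, and are attained by certified examples. They leave two problems open. One is to treat more than two bands, where their signature formula is not available. The other is to find the maximum at arbitrary range.

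We now describe the models. After a linear change of coordinates the Bravais lattice is $\Zm^2$, so that the area $|K|$ of a planar set is measured in unit cells. Each cell carries $N\ge2$ orbitals at positions $r_1,\dots,r_N\in\Rm^2$, and the Bloch Hamiltonian is the Hermitian matrix
\begin{equation}\label{eq:H}
H(k)_{ij}=\sum_{n\in\Zm^2}h_{ij}(n)e^{in\cdot k},\qquad k\in\Tm^2=(\Rm/2\pi\Zm)^2 .
\end{equation}
Let $K$ be a compact convex set with nonempty interior and $K=-K$. We say that $H$ has \emph{range} $K$ if $h_{ij}(n)=0$ whenever $n+r_i-r_j\notin K$. No other constraint is placed on the amplitudes. We put the Fermi level at $0$ and call $H$ an \emph{insulator} if $H(k)$ is invertible for every $k$. Its Chern number is
\[
C(H)=\frac{i}{2\pi}\int_{\Tm^2}\tr \Pi\, d\Pi\wedge d\Pi ,
\]
where $\Pi(k)$ projects onto the negative eigenspaces of $H(k)$. We write $\cC_N(K)$ for the maximum of $|C(H)|$ over insulators of range $K$ with $r_1=\dots=r_N$. It depends only on the polygon $\conv(K\cap\Zm^2)$.

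In Section \ref{sec:N}, we bound $|C(H)|$ for every $N$, every $K$ and all orbital positions, and show that the correct order is $N^2R^2$. In Section \ref{sec:two}, we place $\cC_2$ between two explicit combinatorial quantities. These coincide for all ranges defined by graph distance on the square and triangular lattices, and for the thirteen shells considered in \cite{ACJ}. For general Euclidean radii we obtain the leading term and the order of the correction, but not an exact formula. The main proofs are collected in Appendices \ref{app:N} and \ref{app:two}.

\section{Models with $N$ bands}\label{sec:N}

This section concerns an arbitrary number of orbitals. Its main result is the following.

\begin{theorem}\label{thm:N}
Every $N$-band insulator $H$ of range $K$ satisfies
\begin{equation}\label{eq:main}
|C(H)|\le\frac{(N-1)(2N-1)}{4}\,|K| .
\end{equation}
\end{theorem}

The proof is given in Appendix \ref{app:N}. One would like to count edge states, but the condition for an edge state of $H$ involves the decaying solutions only and is not a polynomial of low degree in the momentum along the edge. We therefore pair $H$ with its transpose, which has the opposite Chern number. The difference of the two invariants is the spectral flow of a half-space problem. For a suitable choice of that problem, every zero mode gives a zero of one explicit Laurent polynomial, whose degree is controlled by $|K|$.

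The bound does not involve the size of the gap. It is already effective at short range. For nearest-neighbor hopping on the kagome lattice we have $N=3$ and $|K|=3/4$, so $|C|\le1$ for all amplitudes and on-site energies. It also applies to one-orbital models with rational flux $p/q$ per plaquette. If their hopping vectors lie in a symmetric convex set covering an area of $A$ plaquettes, then $N=q$ and $|K|=A/q$, and the Hall conductance in every gap is less than $qA/2$ in absolute value.

The quadratic dependence on $N$ cannot be improved.

\begin{proposition}\label{prop:harper}
Let $N\ge3$ be odd and let $K=\conv\{\pm u,\pm v\}$ with $u,v\in\Zm^2$ linearly independent. Then
\[
\cC_N(K)\ge\frac{N(N-1)}4\,|K| .
\]
\end{proposition}

The example is the Harper matrix of \cite{TKNN}, regarded as an $N$-orbital model on the full torus; see Appendix \ref{app:N}. For these ranges, \eqref{eq:main} is thus sharp within a factor less than $2$. For even $N\geq4$ one may add a decoupled orbital. Together with the results of the next section, this shows that for any fixed $K$ and large $R$, the quantity $\cC_N(RK)$ lies between two constant multiples of $N^2R^2$, uniformly in $N$.

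\section{Two-band models}\label{sec:two}

We now take $N=2$ and write $H=d_0I+d_1\sigma_1+d_2\sigma_2+d_3\sigma_3$ in terms of the Pauli matrices. Removing $d_0$ changes neither the range nor the eigenvectors, so a direct gap is all that is needed here. Up to sign, $C(H)$ is the degree of $d/|d|$, where $d=(d_1,d_2,d_3)$. We use the notation $u\wedge v=u_1v_2-u_2v_1$. If the common zeros of $d_1$ and $d_2$ are nondegenerate, counting preimages of the two poles gives \cite{SPFKS}
\begin{equation}\label{eq:degree}
2|C(H)|=\Big|\sum_{k:\ d_1(k)=d_2(k)=0}\sign\big(J(k)\,d_3(k)\big)\Big|,\qquad J=\nabla d_1\wedge\nabla d_2 .
\end{equation}

\subsection{Two combinatorial bounds}

Let $\Delta=-\Delta$ be a convex polygon with vertices in $\Zm^2$ and nonempty interior. For each pair of opposite edges, choose a primitive lattice vector along them and list it as many times as the lattice length of the edge. This gives vectors $p_1,\dots,p_\nu$ with
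\begin{equation}\label{eq:zono}
\Delta=\sum_{i=1}^\nu\Big[-\frac{p_i}2,\frac{p_i}2\Big],\qquad |\Delta|=\sum_{i<j}|p_i\wedge p_j|,\qquad \sum_{i=1}^\nu p_i\in2\Zm^2 .
\end{equation}
The last relation holds because the vertices of $\Delta$ have the form $\frac12\sum\pm p_i$. For a given ordering of the list, set
\[
a_i=\sum_{j<i}|p_i\wedge p_j|,\qquad b_i=\sum_{j>i}|p_i\wedge p_j| .
\]
With $t_+=\max(t,0)$, we define
\[
m(\Delta)=\min_{\text{orderings}}\ \frac12\sum_{i=1}^\nu(b_i-a_i)_+,\qquad
n(\Delta)=\max\{\#S:\ S\subset\Zm^2,\ S-S\subset\inte\Delta\}.
\]

\begin{theorem}\label{thm:two}
For every such polygon,
\[
|\Delta|-m(\Delta)\ \le\ \cC_2(\Delta)\ \le\ |\Delta|-n(\Delta).
\]
\end{theorem}

The proof is in Appendix \ref{app:two}. The upper bound is the signature argument of \cite{ACJ}, written for a general polygon. That argument goes back to Petrovskii and Oleinik \cite{PO}, and to Khovanskii's sharp bounds for the index of a polynomial vector field in $\Rm^n$ \cite{Kh79}. The new part is the lower bound. We let $d_1$ vanish on $\nu$ closed geodesics of the torus and build $d_2$ and $d_3$ one geodesic at a time, in the spirit of Harnack's small perturbations \cite{Harnack}. The sum in \eqref{eq:degree} then has $2|\Delta|$ terms, and the $i$-th geodesic accounts for at most $\frac12(b_i-a_i)_+$ negative ones.

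\subsection{Exact values}

Let $\Delta_0$ be the sum of the segments $[-p/2,p/2]$, with one $p$ for each pair of edges of \emph{odd} lattice length. If there are no such edges, we set $\Delta_0=\{0\}$ and $m(\Delta_0)=0$.

\begin{corollary}\label{cor:34}
We have
\begin{equation}\label{eq:34}
\tfrac34|\Delta|-\tfrac14|\Delta_0|\ \le\ \cC_2(\Delta)\ \le\ \tfrac34|\Delta| .
\end{equation}
In particular, $\cC_2(\Delta)=\lfloor\frac34|\Delta|\rfloor$ whenever $|\Delta_0|\le3$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:N}. For the lower bound, order the list as
\[
v_1,\dots,v_t,\ u_1,\dots,u_s,\ v_1,\dots,v_t,
\]
where $u_1,\dots,u_s$ is an optimal ordering for $\Delta_0$. For the first copy of $v_i$, the difference $b-a$ equals $2\sum_{j>i}|v_i\wedge v_j|+\sum_l|v_i\wedge u_l|\geq0$. By \eqref{eq:zono}, these numbers add up to $\frac12(|\Delta|-|\Delta_0|)$. For the second copy, $b-a\le0$. For $u_l$, the contributions of the $v_i$ to $b-a$ cancel. Hence
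\begin{equation}\label{eq:m}
m(\Delta)\le\tfrac14(|\Delta|-|\Delta_0|)+m(\Delta_0).
\end{equation}
Since $(b_i-a_i)_+\le b_i$, we have $m(\Delta_0)\le\frac12|\Delta_0|$, and Theorem \ref{thm:two} gives \eqref{eq:34}. The last statement follows because $\cC_2$ is an integer.
\end{proof}

This determines the maximum for all ranges defined by graph distance on the square lattice, with or without diagonal steps, and on the triangular lattice. In these cases $|\Delta_0|$ is $0$, $2$ or $3$, and for every integer $R\ge1$,
\begin{align*}
\cC_2\big(\{|x|,|y|\le R\}\big)&=3R^2,\\
\cC_2\big(\{|x|+|y|\le R\}\big)&=\lfloor 3R^2/2\rfloor,\\
\cC_2\big(\{|x|,|y|,|x-y|\le R\}\big)&=\lfloor 9R^2/4\rfloor .
\end{align*}

\subsection{Euclidean range}

Let $D_R$ be the closed disc of radius $R$ and $P_R=\conv(D_R\cap\Zm^2)$. We use two known facts, valid for large $R$. The polygon $P_R$ has $O(R^{2/3})$ vertices \cite{BB}, and $\pi R^2-|P_R|=O(R^{2/3})$ \cite{BL}.

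\begin{corollary}\label{cor:disc}
There are constants $c_1,c_2>0$ such that, for large $R$,
\[
\frac{3\pi}4R^2-c_1R^{2/3}\ \le\ \cC_2(D_R)\ \le\ \frac{3\pi}4R^2-c_2R^{2/3}.
\]
For any $K$ and any fixed positions of the two orbitals, the largest $|C(H)|$ over insulators of range $RK$ is $\frac34R^2|K|+O(R)$.
\end{corollary}

\begin{proof}
A polygon with $l$ vertices in $D_R$ has area at most $\frac l2R^2\sin\frac{2\pi}l$. Taking $l=O(R^{2/3})$ gives $\pi R^2-|P_R|\ge cR^{2/3}$, and the upper bound follows from \eqref{eq:34}. The polygon $2P_{R/2}\subset D_R$ has only even edges, so $\cC_2(D_R)\ge\frac34|2P_{R/2}|$. This gives the lower bound.

For the second statement, the upper bound is Theorem \ref{thm:N}. Choose $c$ with $r_1-r_2\in cK$ and let $\Delta=2\conv(\Zm^2\cap\frac{R-c}2K)$. Any Hamiltonian \eqref{eq:H} with exponents in $\Delta$ has range $RK$. The polygon $\Delta$ has even edges and contains $(R-c')K$ for a constant $c'$, so Corollary \ref{cor:34} applies.
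\end{proof}

The second statement covers, for instance, the honeycomb and checkerboard lattices.

Table \ref{tab} lists the exact maxima for the first thirteen shells of the square lattice. They exceed the maxima within the isotropic family of \cite{ACJ} in eight cases.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$R^2$ &1&2&4&5&8&9&10&13&16&17&18&20&25\\ \hline
$|P_R|$ &2&4&8&14&16&24&28&34&42&46&52&56&74\\ \hline
$\cC_2(D_R)$ &1&3&6&10&12&17&21&25&30&34&38&42&53\\ \hline
isotropic family \cite{ACJ} &1&3&6&8&12&17&19&23&28&30&36&40&51\\ \hline
\end{tabular}
\caption{Maximal Chern numbers of two-band models on the square lattice with hopping radius $R$.}
\label{tab}
\end{table}

Corollary \ref{cor:34} gives all entries except those for $R^2=9,16,18,25$. In these four cases we exhibit an ordering and a set $S$ showing that $m(P_R)=n(P_R)$.
\begin{itemize}
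\item $R^2=9$. For the ordering $(1,2),(2,-1),(2,1),(1,-2)$, the nonzero values of $\frac12(b_i-a_i)_+$ are $6,1$. Take for $S$ a $3\times3$ block with two adjacent corners removed, so that $\#S=7$.
\item $R^2=16$. For the ordering $(1,2),(2,-1),(1,1),(2,1),(1,-2),(1,-1)$, they are $8,3,1$. Take a $4\times4$ block with its four corners removed, so that $\#S=12$.
\item $R^2=18$. Here $\Delta_0=P_3$, and \eqref{eq:m} gives $m\le7+7$. Take a $4\times4$ block with two adjacent corners removed, so that $\#S=14$.
\item $R^2=25$. For the ordering $(1,3),(3,-1),(1,1),(3,1),(1,-3),(1,-1)$, they are $15,5,1$. Take a $5\times5$ block with its four corners removed, so that $\#S=21$.
\end{itemize}
These cases also show that $\cC_2(\Delta)$ can be smaller than $\lfloor\frac34|\Delta|\rfloor$.

\section{Conclusion}

The Chern number of a finite-range insulator is bounded by a constant times $N^2$ times the area spanned by its hoppings, and this order is attained. For two bands the optimal constant is $\frac34$. The maximum is now known exactly for every graph-distance range on the square and triangular lattices. For Euclidean ranges on the square lattice it is known up to the size of the $R^{2/3}$ correction.

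Two questions remain. For $N\ge3$, we have determined the constant only within a bounded factor. For $N=2$, the bounds of Theorem \ref{thm:two} can differ when $\Delta$ has long primitive edges. For $\Delta=\conv\{\pm(2,0),\pm(0,3)\}$ they give $6\le\cC_2(\Delta)\le8$, and we do not know whether the upper bound is always attained.

\appendix

\section{Proofs from Section \ref{sec:N}}\label{app:N}

\subsection{Notation and the bulk-edge correspondence}

We write $z=e^{ik_1}$ and $w=e^{ik_2}$, and identify trigonometric polynomials with Laurent polynomials in $(z,w)$. Let $\cH_+$ and $\cH_-$ denote the square-integrable functions of $z$, scalar or vector valued, with only nonnegative and only negative Fourier modes, respectively.

Let $G$ be a smooth function on $\Tm^2$ with values in the invertible Hermitian matrices, and let $T(w)$ be the compression to $\cH_+$ of multiplication by $G(\cdot,w)$. The bulk-edge correspondence states that the loop of self-adjoint Fredholm operators $T(w)$, $|w|=1$, has spectral flow $\pm C(G)$; see \cite[Section 4]{Braverman} and \cite{Hatsugai,EG}. At an isolated value of $w$ where $T(w)$ is not invertible, at most $\dim\ker T(w)$ eigenvalues cross zero. Hence, if there are finitely many such values,
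\begin{equation}\label{eq:sf}
|C(G)|\le\sum_{|w|=1}\dim\ker T(w).
\end{equation}

\subsection{Proof of Theorem \ref{thm:N}}

\paragraph{Rescaling.}
Let $K'$ be a symmetric convex polygon with rational vertices that contains $K$ in its interior. Move the $r_j$ to nearby rational points. This does not change $H(k)$, and the range is now $K'$. Choose an integer $q\ge1$ such that all $qr_j\in\Zm^2$ and $\Delta=qK'$ has vertices in $2\Zm^2$. The matrix with entries $e^{iq(r_i-r_j)\cdot k}H(qk)_{ij}$ is conjugate to $H(qk)$ by a periodic unitary matrix. Its Chern number is therefore $q^2C(H)$, and its exponents lie in $\Delta$. We have $|\Delta|=q^2|K'|$, and $|K'|$ is as close to $|K|$ as we like. It thus suffices to prove \eqref{eq:main} when $K=\Delta$ has vertices in $2\Zm^2$ and all exponents of $H$ lie in $\Delta$. Let $[-R,R]$ be the projection of $\Delta$ on the first axis.

\paragraph{A determinant.}
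Let $B=\adj H$ be the adjugate matrix. Its exponents lie in $(N-1)\Delta$. Define the row vector of length $2N-1$
\[
\xi(z,w)=z^{(N-1)R}\,(B_{11},B_{12},\dots,B_{1N},-B_{21},\dots,-B_{N1}).
\]
Its entries are polynomials in $z$ of degree at most $2(N-1)R$. Writing $\Cm[z]_{<l}$ for the polynomials of degree less than $l$, we consider
\[
\mathsf S(w):\ \big(\Cm[z]_{<R}\big)^{2N-1}\to\Cm[z]_{<(2N-1)R},\qquad u\mapsto\xi(\cdot,w)\,u .
\]
The two spaces have the same dimension, and $s(w)=\det\mathsf S(w)$ is a Laurent polynomial in $w$. (For $N=2$, such relations among three polynomials are the moving lines of \cite{CSC}.) We claim that we may assume:
\begin{itemize}
\item[(a)] $s$ is not identically zero;
\item[(b)] the entries of $\xi$ have no common zero in $\Cm\times\Cm^*$.
\end{itemize}
Let $V$ be the complex vector space of all $N\times N$ Laurent polynomial matrices with exponents in $\Delta$. Those that are Hermitian on $\Tm^2$ form a real form of $V$, and $C(H)$ is locally constant. It is therefore enough to show that (a) and (b) hold outside a proper algebraic subset of $V$.

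For (a), one example suffices. Let $(R,b)$ be a vertex of $\Delta$ and $t=z^Rw^b$. Take $H$ tridiagonal, with $3$ on the diagonal, $t$ above it and $t^{-1}$ below it. Then $B_{1j}$ and $B_{j1}$ are nonzero multiples of $t^{j-1}$ and $t^{1-j}$. For each $w\neq0$, the entries of $\xi$ are thus nonzero multiples of $1,z^R,\dots,z^{(2N-2)R}$ in some order, and $\mathsf S(w)$ is invertible.

For (b), note that up to signs $\xi$ lists the first row and the first column of $\adj(z^RH)$. The first row of the adjugate of a matrix vanishes exactly when its columns $2,\dots,N$ are dependent. The first column vanishes exactly when its rows $2,\dots,N$ are dependent. These conditions define two distinct irreducible varieties of codimension $2$, so their intersection has codimension at least $3$. For each $(z,w)\in\Cm\times\Cm^*$, the linear map sending $H\in V$ to the value of the polynomial $z^RH$ at $(z,w)$ is onto. Hence the triples $(H,z,w)$ with $\xi(z,w)=0$ form a variety of dimension at most $\dim V+2-3$. Its projection to $V$ lies in a proper algebraic subset, which proves the claim.

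\paragraph{Doubling.}
On $\Cm^{2N}$, set
\[
F=H^{-1}\oplus\big(-(H^T)^{-1}\big).
\]
The negative bundle of the first summand is that of $H$. Since $H^T=\overline H$, the negative bundle of the second is the complex conjugate of the positive bundle of $H$. Both have Chern number $C(H)$, so $C(F)=2C(H)$.

Let $e=e_1+e_{N+1}\in\Cm^{2N}$, and let $\iota:\Cm^{2N-1}\to\Cm^{2N}$ insert a zero in position $N+1$. Set $\gamma=z^{-(N-1)R}\det H$, which does not vanish on $\Tm^2$. From $H^{-1}=B/\det H$ we obtain $e^*Fe=0$ and $\bar\gamma\,e^*F\iota=\xi$. The square matrix $M=(\iota,\ \gamma e)$ is invertible, and
\[
G:=M^*FM=\begin{pmatrix}\iota^*F\iota&\xi^*\\ \xi&0\end{pmatrix}.
\]
Congruent matrix functions have isomorphic negative bundles. Thus $C(G)=2C(H)$.

\paragraph{Zero modes.}
Fix $w$ with $|w|=1$, and let $(u,\lambda)\in\ker T(w)$, where $u$ has $2N-1$ components and $\lambda$ is scalar. This means that $u,\lambda\in\cH_+$ and $G(u,\lambda)\in\cH_-$. The last component of $G(u,\lambda)$ is $\xi u$, which also belongs to $\cH_+$. Hence $\xi u=0$.

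Let $g=F(\iota u+\gamma\lambda e)$. We know that $\iota^*g\in\cH_-$ and $\bar\gamma e^*g=\xi u=0$. The second relation says that $g_{N+1}=-g_1$, so all components of $g$ lie in $\cH_-$. It follows that
\[
\iota u+\gamma\lambda e=\big(H\oplus(-H^T)\big)g
\]
has no Fourier mode above $R-1$. Each component of $u$ is either a component of this vector or the difference of its components $1$ and $N+1$. Therefore $u\in(\Cm[z]_{<R})^{2N-1}$, and so $u\in\ker\mathsf S(w)$.

If $u=0$, then $\xi^*\lambda=\iota^*g\in\cH_-$. By (b), there is a column $p$ of polynomials in $z$ with $\xi p=1$. Since $p^*$ has no positive modes, $\lambda=p^*\xi^*\lambda\in\cH_-$, and so $\lambda=0$. We have shown that
\[
\dim\ker T(w)\le\dim\ker\mathsf S(w).
\]
The right-hand side is at most the order of vanishing of $s$ at $w$. By (a) and \eqref{eq:sf},
\begin{equation}\label{eq:zeros}
2|C(H)|\le\#\{\text{zeros of $s$ in $\Cm^*$, counted with multiplicity}\}.
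\end{equation}

\paragraph{The degree of $s$.}
For $\theta>0$, let $\varphi_\theta:[-\theta R,\theta R]\to\Rm$ be the function whose graph is the upper boundary of $\theta\Delta$. The lower boundary is the graph of $-\varphi_\theta(-x)$, so $\int\varphi_\theta=\frac12\theta^2|\Delta|$. In the monomial bases, the rows of $\mathsf S$ are labeled by $0\le i<(2N-1)R$, and its columns by a component of $u$ and a power $0\le l<R$. Set
\[
x_i=i+\tfrac12-(N-\tfrac12)R,\qquad y_l=l+\tfrac12-\tfrac R2 .
\]
The corresponding entry of $\mathsf S$ is, up to sign, the coefficient of $z^{x_i-y_l}$ in an entry of $B$. If it contains the power $w^\beta$, then $(x_i-y_l,\beta)\in(N-1)\Delta$. Adding the point $(y_l,\varphi_{1/2}(y_l))\in\frac12\Delta$ gives a point of $(N-\frac12)\Delta$, so
\[
\beta\le\varphi_{N-1/2}(x_i)-\varphi_{1/2}(y_l).
\]
Expanding the determinant, we find that every power of $w$ in $s$ is at most
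\[
D=\sum_i\varphi_{N-1/2}(x_i)-(2N-1)\sum_l\varphi_{1/2}(y_l).
\]
The polygons $\frac12\Delta$ and $(N-\frac12)\Delta$ have integer vertices, so both functions are affine between consecutive integers. The two sums are midpoint sums on these intervals, and hence equal the integrals. Therefore
\[
D=\frac{|\Delta|}2\Big((N-\tfrac12)^2-\frac{2N-1}4\Big)=\frac{(N-1)(2N-1)}4\,|\Delta| .
\]
The same argument with the lower boundaries shows that every power of $w$ in $s$ is at least $-D$. Thus $s$ has at most $2D$ zeros in $\Cm^*$, and \eqref{eq:zeros} gives $|C(H)|\le D$. \qed

\subsection{Proof of Proposition \ref{prop:harper}}

Replacing $k$ by $(u\cdot k,v\cdot k)$ multiplies the Chern number by $u\wedge v$, and $|K|=2|u\wedge v|$. It suffices to find an insulator with exponents $0,\pm(1,0),\pm(0,1)$ and $|C|=Nr$, where $N=2r+1$. We follow the weak-coupling computation of \cite{TKNN}. Let $U$ be the cyclic shift $Ue_j=e_{j+1}$, $j\in\Zm/N\Zm$, and set
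\[
H_t(k)=\operatorname{diag}\big(2\cos(k_1+2\pi j/N)\big)_j+t\big(e^{ik_2}U+e^{-ik_2}U^*\big).
\]
Conjugation by $U$ translates $k_1$ by $2\pi/N$. Let $\kappa=\pi r/N$ and $E_*=2\cos\kappa$. A diagonal entry equals $E_*$ only if $k_1\in\kappa+\frac{2\pi}N\Zm$. At $k_1=\kappa$ this happens for $j=0$ and $j=-r$, and these two entries have opposite nonzero slopes.

For $(k_1,E,t)$ near $(\kappa,E_*,0)$, let $\begin{pmatrix}\alpha&f\\ \bar f&\beta\end{pmatrix}$ be the Schur complement of $H_t-E$ on these two orbitals. They are joined around the cycle by two paths, of $r$ and $r+1$ steps. The phases can be gauged away along each path, so $\alpha$ and $\beta$ do not depend on $k_2$. Moreover $f=ct^re^{irk_2}+O(t^{r+1})$, with $c=c(k_1,E)\ne0$.

By the implicit function theorem, for small $t>0$ there is a point $(\kappa_t,E_t)$ near $(\kappa,E_*)$ where $\alpha=\beta=0$. Take $E=E_t$. On a fixed narrow strip around $k_1=\kappa$, the functions $\alpha$ and $\beta$ are monotone in opposite directions, so $\alpha\beta-|f|^2<0$. Thus $H_t-E_t$ is invertible on this strip and, by symmetry, on its $N$ translates. Elsewhere it is a small perturbation of an invertible diagonal matrix. Hence it is an insulator.

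Between two strips, the negative eigenspace stays close to a fixed coordinate subspace, and these regions do not contribute to the Chern number. On a strip, $H_t-E_t$ is congruent, by a matrix $I+O(t)$, to the direct sum of the Schur complement and a matrix close to an invertible diagonal one. Across the strip $\alpha-\beta$ changes sign, while $f$ winds $r$ times in $k_2$. The strip therefore contributes $\pm r$. All $N$ strips contribute equally, so $|C(H_t-E_t)|=Nr$. \qed

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

\subsection{A lemma on the circle}

For an integer $b\ge0$, let $\cT_b$ be the space of real functions of $s\in\Rm$ that are linear combinations of $e^{i\omega s}$, with $\omega\in\{-\frac b2,-\frac b2+1,\dots,\frac b2\}$. They are multiplied by $(-1)^b$ under $s\mapsto s+2\pi$. A product of $b'$ factors $\sin\frac{s-s_0}2$ belongs to $\cT_b$ if $b'\le b$ and $b'\equiv b$ modulo $2$. Points and zeros are counted per period.

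\begin{lemma}\label{lem}
Let $Q$ be a smooth real $2\pi$-periodic function with $a+b$ zeros, all simple, $b$ of which are marked. There exist $X,Y\in\cT_b$ with the following properties. The function $X$ has $b$ zeros, all simple and distinct from those of $Q$. On the set $Z$ of $2b$ points formed by the zeros of $X$ and the marked zeros of $Q$, the function $(QX)'Y$ does not vanish, and it is negative at no more than $\frac12(b-a)_+$ points.
\end{lemma}

\begin{proof}
If $b=0$, take $X=Y=1$. Otherwise the marked zeros cut the circle into arcs, and we add $b$ further cut points one at a time. If some arc contains two or more unmarked zeros, we cut it between the first two. If not, we cut anywhere away from the zeros of $Q$ and the earlier cuts. A step of the first kind creates an arc containing exactly one unmarked zero. If a step of the second kind occurs, there are $a$ such arcs from then on. In the end, at least $\min(a,b)$ of the $2b$ arcs contain exactly one zero of $Q$. Let $X$ be the product of the factors $\sin\frac{s-s_0}2$ over the added points $s_0$.

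The derivative of $QX$ alternates in sign at consecutive zeros. It thus has the same sign at both ends of an arc containing exactly one zero of $Q$. Consider the sequence of signs of $(QX)'$ on $Z+2\pi\Zm$. Its number $L$ of sign changes per period satisfies
\[
L\le2b-\min(a,b)=b+(b-a)_+,\qquad L\equiv b\pmod 2 .
\]
If $L>b$, more than half of the $2b$ arcs carry a change, so some entry differs from both of its neighbors. Reversing this entry and its translates lowers $L$ by $2$. After at most $\frac12(b-a)_+$ reversals, we have $L\le b$. Let $Y$ be the product of $L$ factors $\sin\frac{s-s_0}2$, with one $s_0$ inside each arc that still carries a change. Up to an overall sign, which we adjust, $Y$ has the modified sequence of signs.
\end{proof}

\subsection{The lower bound}

Fix an ordering of $p_1,\dots,p_\nu$. Define
\[
\ell_i(k)=\sin\frac{p_i\cdot k-\alpha_i}2,\qquad \Lambda_i=\prod_{j<i}\ell_j,\qquad Q_i=\prod_{j\ne i}\ell_j .
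\]
Since $p_i$ is primitive, the zero set $L_i$ of $\ell_i$ in $\Tm^2$ is a single closed geodesic. The curves $L_i$ and $L_j$ cross at $|p_i\wedge p_j|$ points. We choose the $\alpha_i$ so that the curves are distinct and no three meet.

Parametrize a lift of $L_i$ by $k=k^{(i)}+sp_i^\perp$, where $p_i\cdot k^{(i)}=\alpha_i$ and $(x,y)^\perp=(-y,x)$. Denoting by a prime the derivative in $s$, we have on this line
\begin{equation}\label{eq:wedge}
\nabla\ell_i\wedge\nabla\phi=\tfrac12\phi'
\end{equation}
for any function $\phi$. The restriction of $Q_i$ has $a_i+b_i$ simple zeros. This number is even by \eqref{eq:zono}, so the restriction is $2\pi$-periodic. Mark the $b_i$ crossings with the curves $L_j$, $j>i$, and let $X_i,Y_i\in\cT_{b_i}$ be given by Lemma \ref{lem}.

We next extend $X_i$ and $Y_i$ to $\Rm^2$. Let
\[
\Delta_i=\sum_{j\ge i}\Big[-\frac{p_j}2,\frac{p_j}2\Big],\qquad \Gamma_i=\Zm^2+\frac12\sum_{j\ge i}p_j .
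\]
On our line, $e^{i\eta\cdot k}$ has frequency $p_i\wedge\eta$. Let $\omega$ be a frequency occurring in $\cT_{b_i}$. The line $\{\eta:p_i\wedge\eta=\omega\}$ meets $\Gamma_i$ in a progression with step $p_i$, and its intersection with $\Delta_i$ contains a translate of $[0,p_i]$. It therefore contains a point of $\Delta_i\cap\Gamma_i$. Taking real parts, we obtain real extensions of $X_i$ and $Y_i$ with exponents in $\Delta_i\cap\Gamma_i$. By \eqref{eq:zono}, the products $\Lambda_iX_i$ and $\Lambda_iY_i$ have exponents in $\Delta\cap\Zm^2$.

For small $\mu,\eps>0$, we now set
\begin{equation}\label{eq:model}
d_1=\prod_{i=1}^\nu\ell_i,\qquad d_2=\sum_{i=1}^\nu\eps^{-i}\Lambda_iX_i,\qquad d_3=\sum_{i=1}^\nu\eps^{-i}\mu^i\Lambda_iY_i .
\end{equation}
These are real trigonometric polynomials with exponents in $\Delta$. Below, $o(1)$ refers to $\eps\to0$ at fixed $\mu$.

On $L_j$, the terms with $i>j$ vanish, and $\eps^jd_2\to\Lambda_jX_j$ in $C^1$. The limit has simple zeros at the $b_j$ zeros of $X_j$ and at the $a_j$ crossings with the curves $L_i$, $i<j$, and no other zeros. For small $\eps$, the zeros of $d_2$ on $L_j$ are thus simple, with one near each of these points. At a crossing $P\in L_i\cap L_j$ with $i<j$, we have $\eps^id_2(P)\to(\Lambda_iX_i)(P)\ne0$. Hence all common zeros of $d_1$ and $d_2$ are smooth points of $\{d_1=0\}$ and are nondegenerate. They are of two types.

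\emph{Zeros near a zero of $X_j$ on $L_j$.} By \eqref{eq:wedge}, $J=\frac12Q_jd_2'$ has the sign of $Q_j\Lambda_jX_j'$. Also $d_3$ is nonzero and has the sign of $\Lambda_jY_j$. Thus $Jd_3$ has the sign of $(Q_jX_j)'Y_j$ at that zero of $X_j$.

\emph{Zeros on $L_j$ near a crossing $P\in L_i\cap L_j$, $i<j$.} Lift $P$ to the chosen lift of $L_i$, and use the local coordinates $x=\ell_i$, $y=\ell_j$. The terms of \eqref{eq:model} with index larger than $i$ contain the factor $x$. Let $\rho\ne0$ be the value of $\Lambda_jX_j/\ell_i$ at $P$. The zero of $d_2$ on $\{y=0\}$ is located at
\[
x=-\eps^{j-i}\Big(\frac{(\Lambda_iX_i)(P)}{\rho}+o(1)\Big).
\]
At this point,
\[
\eps^id_3=\mu^i(\Lambda_iY_i)(P)-\mu^j\Big(\Lambda_iX_i\frac{Y_j}{X_j}\Big)(P)+o(1).
\]
Since $P$ is marked on $L_i$, we have $Y_i(P)\neq0$. We fix $\mu$ so small that the first term dominates the second at every crossing. For small $\eps$, $d_3$ is then nonzero and has the sign of $(\Lambda_iY_i)(P)$.

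To find the sign of $J$, write $d_1=xy\tilde Q$ with $\tilde Q(P)\ne0$. On $\{y=0\}$, the Jacobian of $(d_1,d_2)$ with respect to $(x,y)$ is $-x\tilde Q\,\partial_xd_2$. At our zero, $\partial_xd_2$ has the sign of $\rho$, so this Jacobian has the sign of $(\tilde Q\Lambda_iX_i)(P)$. By \eqref{eq:wedge}, passing to the coordinates $k$ multiplies it by a factor with the sign of $\ell_j'(P)$, the derivative being taken along $L_i$. As $Q_i'(P)=(\tilde Q\ell_j')(P)$, we conclude that $Jd_3$ has the sign of $(Q_iX_i)'Y_i$ at $P$.

It follows that $d$ does not vanish. Furthermore, the terms of \eqref{eq:degree} are exactly the signs of $(Q_iX_i)'Y_i$ on the sets $Z$ of Lemma \ref{lem}, for $i=1,\dots,\nu$. Therefore
\[
2|C(H)|\ge\sum_{i=1}^\nu\big(2b_i-(b_i-a_i)_+\big)=2|\Delta|-\sum_{i=1}^\nu(b_i-a_i)_+ .
\]
Optimizing over the ordering gives $\cC_2(\Delta)\ge|\Delta|-m(\Delta)$.

\subsection{The upper bound}

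We use two classical results. By Bernstein's theorem \cite{Bernstein}, two Laurent polynomials with exponents in $\Delta$ and $\theta\Delta$ have at most $2\theta|\Delta|$ isolated common zeros in $(\Cm^*)^2$. For generic $d_1,d_2$ with exponents in $\Delta$, the set $W$ of common zeros consists of exactly $2|\Delta|$ simple points. By the toric Euler--Jacobi formula \cite{Kh78}, we then have
\begin{equation}\label{eq:EJ}
\sum_{\zeta\in W}\frac{\phi(\zeta)}{J(\zeta)}=0
\end{equation}
for every Laurent polynomial $\phi$ with exponents in $\inte(2\Delta)$. Here $J$ is the Jacobian in \eqref{eq:degree}, regarded as a Laurent polynomial.

After a small real perturbation, which does not change $C(H)$, we may assume that $d_1,d_2$ are generic in this sense and that $d_3\ne0$ on $W$. By Bertini's theorem, we may also assume that $d_1$ is irreducible with Newton polygon $\Delta$. The involution $\tau(z,w)=(1/\bar z,1/\bar w)$ preserves $W$, and its fixed points are those of $\Tm^2$. On functions on $W$, define the nondegenerate Hermitian form
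\[
\mathcal B(\psi,\chi)=\sum_{\zeta\in W}\frac{d_3(\zeta)}{J(\zeta)}\,\psi(\zeta)\,\overline{\chi(\tau\zeta)} .
\]
A pair of points exchanged by $\tau$ contributes one positive and one negative square. By \eqref{eq:degree}, the signature of $\mathcal B$ is therefore $\pm2C(H)$.

Let $S\subset\Zm^2$ satisfy $S-S\subset\inte\Delta$. We may assume that $0\in S$, so that $S\subset\theta\Delta$ for some $\theta<1$. If $\psi$ and $\chi$ are Laurent polynomials with exponents in $S$, then $d_3\,\psi\,\overline{\chi\circ\tau}$ has exponents in $\inte(2\Delta)$. Hence $\mathcal B(\psi,\chi)=0$ by \eqref{eq:EJ}.

A nonzero such $\psi$ is not divisible by $d_1$, since its Newton polygon is too small. It thus has at most $2\theta|\Delta|$ zeros in common with $d_1$, and cannot vanish on all of $W$. Consequently $\mathcal B$ has an isotropic subspace of dimension $\#S$, and
\[
2|C(H)|\le2|\Delta|-2\,\#S .
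\]
This gives $\cC_2(\Delta)\le|\Delta|-n(\Delta)$ and completes the proof of Theorem \ref{thm:two}. \qed

\end{document}
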